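\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Forbidding a Long Chain in Large Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How large can a family $\A\subset\mathcal P[n]$ be if no chain of $k+1$ sets appears in it when any $l$ points are deleted from the ground set? We settle two conjectures of Patk\'os on this question. For $l<k$ and $n\geq 100(k+l^2)$ we prove that the $k-l$ middle layers are exactly optimal, as he conjectured. For $k\leq l$ he conjectured that the answer has order $n^{-(l-k+1)}\binom{n}{\lfloor n/2\rfloor}$. We show that this is true for $k=l$ and false whenever $2\leq k<l$. We find the correct order when $k\leq 3$ or $l\leq k+3$, and show that in general the exponent $l-k+1$ must be replaced by roughly $2l/k$.
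\end{abstract}

\section{Introduction}

A family $\A\subset\mathcal P[n]$ is \emph{$k$-Sperner} if it contains no chain of $k+1$ sets. Write $\Sigma(n,k)$ for the total size of the $k$ largest layers of $\mathcal P[n]$, and put $M=\binom{n}{\lfloor n/2\rfloor}$. By the theorems of Sperner \cite{sper} and Erd\H{o}s \cite{erdos}, every $k$-Sperner family satisfies
\begin{equation}\label{erdos}
|\A|\leq\Sigma(n,k),
\end{equation}
with equality only for a union of $k$ middle layers. (See \cite{book} for this and for further background.)

Patk\'os \cite{pat1} asked what happens if $\A$ must stay $k$-Sperner when points are deleted from the ground set. We say that $\A$ is \emph{$(n-l)$-trace $k$-Sperner} if $\{A\setminus L:A\in\A\}$ is $k$-Sperner for every $l$-set $L\subset[n]$, and we write $f(n,k,n-l)$ for the largest size of such a family.

Suppose first that $l<k$. If $\A$ consists of $k-l$ consecutive layers then the sets $A\setminus L$ have at most $k$ different sizes, so $f(n,k,n-l)\geq\Sigma(n,k-l)$. Patk\'os conjectured that equality holds for large $n$ (Conjecture 1.1 of \cite{pat2}). He proved that $f(n,k,n-l)=(k-l+o(1))M$ in \cite{pat2}, and obtained the exact result for $l=1$ in \cite{pat3}. In Section 2 we prove the conjecture in full.

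\begin{thm}\label{exact}
Let $1\leq l<k$ and $n\geq100(k+l^2)$. Then $f(n,k,n-l)=\Sigma(n,k-l)$, and the only extremal families are the unions of $k-l$ middle layers.
\end{thm}

When $k\leq l$ even a single middle layer is too large, and the problem is to find the order of magnitude of $f$. Patk\'os showed that $f(n,1,n-l)=\Theta(n^{-l}M)$ \cite{pat1} and that $f(n,k,n-k)=O(n^{-1/3}M)$ \cite{pat2}. To our knowledge these are the best previous bounds. He conjectured (Conjecture 4.1 of \cite{pat2}) that for all fixed $k\leq l$
\begin{equation}\label{conj}
f(n,k,n-l)=\Theta\big(n^{-(l-k+1)}M\big).
\end{equation}

The codes of Graham and Sloane \cite{gs} turn out to be larger than this. Let $2\leq k\leq l$, put $u=\lfloor (l-k+2)/2\rfloor$, and take a prime $q\in[n,2n]$, where $n>u$. Classify the sets $A$ of size $\lfloor n/2\rfloor$ by the values of $\sum_{i\in A}i^t \bmod q$ for $1\leq t\leq u$, and let $\A^*$ be a largest class. By Newton's identities, $|A\setminus B|\geq u+1$ for all distinct $A,B\in\A^*$.

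Suppose that $A_0,\ldots,A_k\in\A^*$ satisfy $A_0\setminus L\subsetneq\cdots\subsetneq A_k\setminus L$ with $|L|=l$. Then the numbers $s_i=|A_i\cap L|$ strictly decrease, so $s_1-s_{k-1}\geq k-2$. Also $l-s_1\geq|A_0\setminus A_1|\geq u+1$ and $s_{k-1}\geq|A_{k-1}\setminus A_k|\geq u+1$. Adding these gives $l\geq 2u+k$, contrary to the choice of $u$. Hence
\begin{equation}\label{code}
f(n,k,n-l)\geq|\A^*|\geq(2n)^{-\lfloor (l-k+2)/2\rfloor}M .
\end{equation}
So (\ref{conj}) fails whenever $2\leq k<l$. In Section 3 we show that (\ref{code}) is sharp in several infinite families of cases. One of them is $k=l$, where (\ref{conj}) is therefore true.

\begin{thm}\label{order}
Let $2\leq k\leq l$ be fixed, with $k\leq3$ or $l\leq k+3$. Then
\[f(n,k,n-l)=\Theta\big(n^{-\lfloor (l-k+2)/2\rfloor}M\big).\]
\end{thm}

This is a consequence of (\ref{code}) and the following bounds, which hold in all cases. They show that the exponent is $(2+o(1))l/k$ when $k$ and $l/k$ are both large.

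\begin{thm}\label{general}
Let $2\leq k\leq l$ be fixed. Put $d=\lfloor 2l/(k+2)\rfloor$ if $k$ is even and $d=\lfloor 2(l-1)/(k+1)\rfloor$ if $k$ is odd. Then there are constants $c,c'>0$ such that, for all large $n$,
\[c\,n^{-2l/k}M\leq f(n,k,n-l)\leq c'n^{-d}M .\]
\end{thm}

Our upper bounds rest on an idea of Leader and Long \cite{ll}, who used it for families with a forbidden set difference. They average over a random system of parallel partial chains, and count only one member of the family on each partial chain.

We use the following notation. We write $X^{(s)}$ for the family of $s$-subsets of $X$, and $A+a$ and $A-a$ for $A\cup\{a\}$ and $A\setminus\{a\}$. The quantity $\lambda(\A)=\sum_{A\in\A}\binom{n}{|A|}^{-1}$ is the expected number of members of $\A$ on a uniformly random maximal chain, and $|\A|\leq M\lambda(\A)$. A set $A$ is \emph{central} if $n/3\leq|A|\leq2n/3$, and $\A^\circ$ denotes the family of central members of $\A$. By Chernoff's inequality \cite{as}, at most $2^{n+1}e^{-n/18}$ sets are not central.

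A sequence $A_0,\ldots,A_r$ is an \emph{$L$-chain with $r$ steps} if $A_0\setminus L\subsetneq\cdots\subsetneq A_r\setminus L$. For each step we may fix a \emph{witness} in $A_i\setminus(A_{i-1}\cup L)$, and the sequence remains an $L$-chain when points other than witnesses are added to $L$. So for $n\geq k+l$, a family is $(n-l)$-trace $k$-Sperner exactly when it contains no $L$-chain with $k$ steps and $|L|\leq l$. In particular such a family is $k$-Sperner, and it keeps the property if we decrease $l$ or replace every set by its complement.

\section{Proof of Theorem \ref{exact}}

With $l$ points to delete, we can hope to lengthen a chain by $l$ steps, each of which gives up one point and gains another. If this were always possible then $\A$ would be $(k-l)$-Sperner and (\ref{erdos}) would finish the proof. The difficulty comes from the sets at which we get stuck. We isolate them by a pruning process, in the spirit of Lemma 3.3 of \cite{pat2}.

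To count these sets we use the partial chains of \cite{ll}, obtained by adding a fixed point $a$ to the sets of a random maximal chain $\C$. We count a set only if the next step of $\C$ rules out all later ones, which costs very little. The outcome is that each stuck set spoils many more maximal chains than pass through it.

Throughout this section $1\leq l\leq k$, $m=k-l$, $n\geq100(k+l^2)$, and $\A$ is $(n-l)$-trace $k$-Sperner. We define $\A=\A_0\supset\A_1\supset\cdots\supset\A_l$ as follows. Given $\A_i$ and $Z\subset[n]$, let $N_i(Z)$ be the set of points outside $Z$ that lie in some member of $\A_i$ containing $Z$. Then put
\[\A_{i+1}=\big\{A\in\A_i:\ |N_i(A-a)|>l\mbox{ for at least $k$ points }a\in A\big\}.\]

\begin{lem}\label{extend}
There is no chain $A_0\subsetneq\cdots\subsetneq A_m$ in $\A$ with $A_m\in\A_l$.
\end{lem}

\begin{proof}
Such a chain is an $\emptyset$-chain with $m$ steps. Suppose that $m\leq r<k$ and that we have extended it to an $L$-chain $A_0,\ldots,A_r$ with $|L|\leq r-m$ and $A_r\in\A_{k-r}$. Put $i=k-r-1$. There are fewer than $k$ witnesses, so we can choose $a\in A_r$, not a witness, with $|N_i(A_r-a)|>l$. As $|L+a|\leq l$, there is a point $e\in N_i(A_r-a)$ outside $L+a$. Choose $A_{r+1}\in\A_i$ containing $A_r-a$ and $e$. Then $A_0,\ldots,A_{r+1}$ is an $(L+a)$-chain, with $e$ as the new witness. Continuing, we reach an $L$-chain with $k$ steps and $|L|\leq l$, a contradiction.
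\end{proof}

Call a maximal chain $\C$ \emph{capped} if some $A\in\A$ strictly contains every member of $\C\cap\A_l$.

\begin{lem}\label{capped}
If $\C$ is a uniformly random maximal chain then
\[\lambda(\A^\circ\setminus\A_l)\leq\frac{4l^2}{n}\,\mathbb P(\C\mbox{ is capped}).\]
\end{lem}

\begin{proof}
Fix $0\leq i<l$ and let $\X$ be the family of central members of $\A_i\setminus\A_{i+1}$. Consider the pairs $(A,a)$ with $A\in\X$, $a\in A$ and $|N_i(A-a)|\leq l$. For such a pair, let $E(A,a)$ be the event that $\C$ passes through $A-a$ and that the next point added by $\C$ is not in $N_i(A-a)$.

If $E(A,a)$ holds then no set of $\C$ strictly above $A-a$ is contained in a member of $\A_i$. This has two consequences. First, every member of $\C\cap\A_l$ is a subset of $A-a$, so $\C$ is capped. Second, all the events $E(A,a)$ that hold for a given $\C$ have the same set $Z=A-a$. As $a\in N_i(Z)$, at most $l$ of them hold. Therefore
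\begin{equation}\label{events}
\sum_{(A,a)}\mathbb P(E(A,a))\leq l\,\mathbb P(\C\mbox{ is capped}).
\end{equation}

On the other hand, each $A\in\X$ lies in at least $|A|-k\geq0.97|A|$ pairs, and for each of them
\[\mathbb P(E(A,a))\geq\Big(1-\frac{3l}{n}\Big)\binom{n}{|A|-1}^{-1}\geq0.97\,\frac{n}{3|A|}\binom{n}{|A|}^{-1}.\]
So the left side of (\ref{events}) is at least $n\lambda(\X)/4$. Summing over $i$ gives the lemma.
\end{proof}

When $k=l$, Lemma \ref{extend} says that $\A_l$ is empty. Lemma \ref{capped} then gives
\begin{equation}\label{diagonal}
f(n,k,n-k)\leq\frac{4k^2}{n}M+2^{n+1}e^{-n/18},
\end{equation}
which we shall use in Section 3.

\begin{proof}[Proof of Theorem \ref{exact}]
Now $m\geq1$. Apply the pruning process also to the family of complements of members of $\A$, and let $\A_l'$ consist of those $A\in\A$ whose complements survive all $l$ rounds. Put $\B=\A^\circ\cap\A_l\cap\A_l'$. By Lemma \ref{extend}, no chain of $m+1$ members of $\A$ has either its top or its bottom in $\B$. So a maximal chain contains at most $m$ members of $\B$, and if it contains $m$ of them then it contains no other member of $\A$.

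Call a maximal chain \emph{short} if it contains fewer than $m$ members of $\B$, and let $p$ be the proportion of short chains. Then $\lambda(\B)\leq m-p$. Every capped chain is short, since otherwise its $m$ members of $\B$ and the set that caps them would form a chain of $m+1$ sets with bottom in $\B$. The same is true after taking complements. Two applications of Lemma \ref{capped} therefore give $\lambda(\A^\circ\setminus\B)\leq8l^2p/n\leq p/4$, and so
\begin{equation}\label{lym}
\lambda(\A^\circ)\leq m-3p/4 .
\end{equation}

Let $b$ be the size of the $m$th largest layer. Only sets in layers of size greater than $b$ contribute positively to the sum below, so
\[|\A^\circ|-b\lambda(\A^\circ)=\sum_{A\in\A^\circ}\bigg(1-b\binom{n}{|A|}^{-1}\bigg)\leq\Sigma(n,m)-mb .\]
Together with (\ref{lym}), this gives $|\A^\circ|\leq\Sigma(n,m)-3pb/4$.

It remains to count the non-central members of $\A$. Every maximal chain through one of them is short, so $\A$ has density at most $p$ in each non-central layer. Hence $|\A\setminus\A^\circ|\leq p\,2^{n+1}e^{-n/18}$. The $m$ largest layers lie within $n/200$ of $n/2$, and in this range the ratio of consecutive binomial coefficients is at least $0.98$. Since $n\geq300$, it follows that
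\[b\geq0.98^{n/200}\frac{2^n}{n+1}\geq4\cdot2^{n+1}e^{-n/18}.\]
Thus $|\A\setminus\A^\circ|\leq pb/4$, and so $|\A|\leq\Sigma(n,m)-pb/2$.

If $|\A|=\Sigma(n,m)$ then $p=0$, so every maximal chain contains exactly $m$ members of $\A$. By the case of equality in (\ref{erdos}), $\A$ is a union of $m$ middle layers.
\end{proof}

\section{Proofs of Theorems \ref{order} and \ref{general}}

As in Section 3 of \cite{ll}, random partial chains will reduce the upper bound to a problem about a single layer. There is one new feature. The sets that we find must occur in the right order along their partial chains, so we need a result about \emph{ordered} families.

In a sparse family each step of an $L$-chain may have to remove $d$ points, which suggests that $L$ needs $kd$ points. We save about half of these by moving one fixed set $T$ of points in and out at every step.

\begin{lem}\label{ordered}
Let $k,d\geq2$, and let $\varepsilon\in\{0,1\}$ be the remainder of $k$ modulo $2$. There is a constant $K_0=K_0(k,d)$ with the following property. If $s\geq d$ and $\D\subset[2s]^{(s)}$ is a linearly ordered family with $|\D|\geq K_0s^{-d}\binom{2s}{s}$, then $\D$ contains an $L$-chain $S_0<S_1<\cdots<S_k$ with
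\[|L|\leq(\lfloor k/2\rfloor+1)d+\varepsilon .\]
\end{lem}

\begin{proof}
Choose $K$ large in terms of $k$ and $d$, and then $K_0$ large in terms of $K$. Implied constants in this proof depend only on $k$ and $d$. The \emph{distance} between $S,S'\in\D$ is $|S\setminus S'|$. Let $P_i$ be the number of ordered pairs in $\D$ at distance $i$, and put $\rho_i=P_i/(s^i|\D|)$, so that $\rho_0=1$.

We first choose the distance at which to work. Count the triples $(Z,S,S')$ with $S,S'\in\D$, $|Z|=s-d$ and $Z\subset S\cap S'$. A pair at distance $i\leq d$ lies in at most $s^{d-i}$ of them, so by the Cauchy--Schwarz inequality
\[s^d|\D|\sum_{i=0}^d\rho_i\geq|\D|^2\binom sd^2\binom{2s}{s-d}^{-1}\geq K_0\,d^{-2d}s^d|\D| .\]
Let $j\in\{0,\ldots,d\}$ maximise $\rho_jK^{-j}$. As $K_0$ is large we have $\rho_jK^{-j}\geq10$, and in particular $j\neq0$.

We claim that also $j\neq1$. By convexity, there are at least $\rho_1^2s^2|\D|$ triples $(S,S',S'')$ in $\D$ in which $S'$ and $S''$ are both at distance $1$ from $S$. Given $S$ and $S'$, all but at most $2s$ choices of $S''$ are at distance $2$ from $S'$. Moreover, a pair at distance $2$ arises from at most four sets $S$. Hence $\rho_2\geq\rho_1(\rho_1-2)/4$. If $j=1$ then $\rho_1\geq10K$ and so $\rho_2>K\rho_1$, contradicting the choice of $j$. Thus
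\begin{equation}\label{scale}
2\leq j\leq d\qquad\mbox{and}\qquad\rho_i\leq\rho_j/K\ \mbox{ for all }i<j .
\end{equation}

For any $Z\subset[2s]$, let $\D(Z)=\{S\in\D:|S\sd Z|=j\}$, and call $S\sd Z$ the \emph{mark} of $S$ at $Z$. Let $I(Z)$ be the number of ordered pairs in $\D(Z)$, equal pairs included, whose marks intersect. Two sets in $\D(Z)$ whose marks share $j-i$ points are at distance $i$. Given a pair $S,S'$ at distance $i$, the mark of $S$ consists of $i$ points of $S\sd S'$ and $j-i$ other points, so there are at most $4^i(2s)^{j-i}$ choices for $Z$. By (\ref{scale}), we obtain
\begin{equation}\label{moments}
\sum_ZI(Z)=O(P_j/K)\qquad\mbox{and}\qquad\sum_Z|\D(Z)|^2=O(P_j).
\end{equation}

A \emph{state} is a pair $(S,T)$ with $S\in\D$ and $T\in[2s]^{(j)}$, and its \emph{centre} is $S\sd T$. There is a \emph{move} from $(S,T)$ to $(S',T)$ if $S<S'$, the distance between $S$ and $S'$ is $j$, and $T\subset S\sd S'$. The \emph{label} of this move is the $j$-set $(S\sd S')\setminus T$. We need two observations.
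\begin{itemize}
\item[(i)] If $S<S'$ lie in $\D(Z)$ and have disjoint marks, then there is a move from $(S,S\sd Z)$ to $(S',S\sd Z)$, and its label is $S'\sd Z$.
\item[(ii)] If there is a move from $(S,T)$ to $(S',T)$, then $S\in\D(S'\sd T)$. So at most $|\D(Z)|$ moves end at any given state with centre $Z$.
\end{itemize}

Call every state \emph{$0$-good}. For $r\geq1$, call a state \emph{$r$-good} if, for every set $B$ of at most $kj$ points, there is a move from it to an $(r-1)$-good state whose label is disjoint from $B$. Let $x_r$ be the number of moves that end at a state which is not $r$-good, so that $x_0=0$. We will show that for $r\geq1$
\begin{equation}\label{recursion}
x_r^2=O\big(P_j(x_{r-1}+P_j/K)\big).
\end{equation}

Let $\beta(Z)$ be the number of states with centre $Z$ that are not $r$-good. Let $\mu(Z)$ be the number of moves that start at a state with centre $Z$ and end at a state that is not $(r-1)$-good, so that $\sum_Z\mu(Z)=x_{r-1}$. Fix $Z$. For each of the $\beta(Z)$ sets $S\in\D(Z)$ such that $(S,S\sd Z)$ is not $r$-good, choose a set $B_S$ which shows this.

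Take two of these sets $S<S'$. By (i), either their marks intersect, or they give a move counted by $\mu(Z)$, or the mark of $S'$ meets $B_S$. Each point lies in the marks of at most $\sqrt{I(Z)}$ members of $\D(Z)$. Therefore
\[\binom{\beta(Z)}{2}\leq I(Z)+\mu(Z)+kj\,\beta(Z)\sqrt{I(Z)} .\]
Since $\beta(Z)\leq|\D(Z)|\leq I(Z)$, this gives $\beta(Z)^2=O(I(Z)+\mu(Z))$. By (ii) we have $x_r\leq\sum_Z\beta(Z)|\D(Z)|$. Now (\ref{recursion}) follows from the Cauchy--Schwarz inequality and (\ref{moments}).

Iterating (\ref{recursion}) gives $x_k=O(K^{-1/2^k}P_j)$, so $x_k<P_j$ as $K$ is large. But $j^2P_j/2$ moves end at a state $(S,T)$ with $|S\cap T|=j-1$. So there is a $k$-good state $(S_0,T)$ with $|S_0\cap T|=j-1$. Starting from it, we can make $k$ moves whose labels $R_1,\ldots,R_k$ are pairwise disjoint. These labels are also disjoint from $T$. We obtain sets $S_0<\cdots<S_k$ with $S_{i-1}\sd S_i=T\cup R_i$ for each $i$.

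Now $|S_{i-1}\cap T|$ equals $j-1$ for odd $i$ and $1$ for even $i$. As $|S_{i-1}\setminus S_i|=j$, it follows that $|S_{i-1}\cap R_i|$ equals $1$ for odd $i$ and $j-1$ for even $i$. In both cases $R_i\setminus S_{i-1}$ is non-empty, because $j\geq2$. Put
\[L=T\cup\bigcup_{i=1}^k(S_{i-1}\cap R_i).\]
Then $S_i\setminus L$ is the disjoint union of $S_{i-1}\setminus L$ and $R_i\setminus S_{i-1}$, so $S_0,\ldots,S_k$ is an $L$-chain. Finally,
\[|L|=j+\lceil k/2\rceil+\lfloor k/2\rfloor(j-1)=(\lfloor k/2\rfloor+1)j+\varepsilon,\]
and $j\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We begin with the upper bound. Since $2\leq k\leq l$ we have $d\geq1$. If $d=1$ then the bound follows from (\ref{diagonal}), as $f(n,k,n-l)\leq f(n,k,n-k)$. So suppose that $d\geq2$, and note that $(\lfloor k/2\rfloor+1)d+\varepsilon\leq l$ by the definition of $d$. Let $\A$ be $(n-l)$-trace $k$-Sperner.

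Put $s=\lfloor n/6\rfloor$ and let $J$ consist of the last $2s$ points of $[n]$. Let $\sigma$ be a uniformly random permutation of $[n]$. For $S\in J^{(s)}$ define the partial chain
\[\C_S=\{C_{i,S}:0\leq i\leq n-2s\},\qquad\mbox{where }C_{i,S}=\sigma([i]\cup S).\]
Let $\D$ be the family of those $S$ for which $\C_S$ meets $\A$. For $S\in\D$, let $t(S)$ be the least $i$ with $C_{i,S}\in\A$. Order $\D$ by the value of $t$, breaking ties arbitrarily.

If $S_0<\cdots<S_k$ is an $L$-chain in $\D$ with $L\subset J$, then the initial segments $[t(S_i)]$ are nested. So the sets $C_{t(S_i),S_i}$ form a $\sigma(L)$-chain in $\A$, and hence $|L|>l$. By Lemma \ref{ordered}, for every $\sigma$ we have
\[|\D|<K_0s^{-d}\binom{2s}{s}.\]

Each $C_{i,S}$ is uniformly distributed in its layer, and $\C_S$ meets every central layer. Thus $\mathbb E|\C_S\cap\A|\geq\lambda(\A^\circ)$ for each $S$. Also $|\C_S\cap\A|\leq k$, since $\A$ is $k$-Sperner. Summing over $S$, we get
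\[\binom{2s}{s}\lambda(\A^\circ)\leq k\,\mathbb E|\D|\leq kK_0s^{-d}\binom{2s}{s}.\]
Therefore $|\A|\leq kK_0s^{-d}M+2^{n+1}e^{-n/18}=O(n^{-d}M)$.

For the lower bound we use the deletion method \cite{as} in the layer $[n]^{(\lfloor n/2\rfloor)}$. Let $A_0,\ldots,A_k$ be an $L$-chain in this layer with $|L|\leq l$. Then $|A_k\setminus L|-|A_0\setminus L|\leq l$, so all the $A_i$ agree outside a set of at most $2l$ points. Hence there are at most $Mn^{2l}4^{kl}$ such sequences. Select each set of the layer independently with probability $\pi=\frac12\,4^{-l}n^{-2l/k}$, and delete one set from each such sequence that was selected in full. What remains is $(n-l)$-trace $k$-Sperner, and its expected size is at least
\[\pi M-\pi^{k+1}Mn^{2l}4^{kl}\geq\pi M/2 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
The lower bound is (\ref{code}). For the upper bound we check that $d\geq\lfloor(l-k+2)/2\rfloor$ in Theorem \ref{general}. If $k=2$ then $d=\lfloor l/2\rfloor$, and if $k=3$ then $d=\lfloor(l-1)/2\rfloor$. For any $k$, we have $d\geq1$ when $l\in\{k,k+1\}$ and $d\geq2$ when $l\in\{k+2,k+3\}$.
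\end{proof}

\section{Concluding remarks}

We have not found the order of $f(n,k,n-l)$ in general when $k\geq4$ and $l\geq k+4$. The first open case is $k=4$, $l=8$, where our bounds have order $n^{-3}M$ and $n^{-2}M$.

The formula in Theorem \ref{order} does not extend to $k=4$ for all $l$. In an $L$-chain $A_0,\ldots,A_4$, the five sets $A_0\setminus A_1$, $A_1\setminus A_2$, $A_2\setminus A_3$, $A_3\setminus A_4$, $A_1\setminus A_3$ lie in $L$, and cyclically consecutive ones are disjoint. So their sizes sum to at most $2|L|$, and the codes of Section 1 give $f(n,4,n-l)\geq(2n)^{-\lfloor2l/5\rfloor}M$. We do not know whether the true exponent is always an integer.

One may also ask how quickly $l$ can grow with $n$ in Theorem \ref{exact}. Our proof allows $l$ of order $\sqrt n$. Some restriction is needed, since the sets of size less than $k$ always form an $(n-l)$-trace $k$-Sperner family, and for $k=l+1>n/2+1$ this is larger than a middle layer. Does the theorem hold whenever $k\leq cn$, for some absolute constant $c>0$?

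\end{document}
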